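\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ssc}{\Sigma^{\rm sc}}

\begin{document}

\title[Real and rational points on spherical varieties]
{On real and rational points of forms of spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ define an arbitrary real form of a reductive group $G$,
and let $H\subset G$ be an arbitrary spherical subgroup.
We give a combinatorial condition which is necessary and sufficient for $G/H$
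to carry a $\sigma$-equivariant real structure with real points, that is,
for $H$ to be conjugate to a $\sigma$-stable subgroup.
We characterize these structures and count them.
We also solve the existence problem over $p$-adic fields and number fields,
and deduce a Hasse principle for spherical subgroups.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive complex algebraic group and let $\sigma$ be the
anti-holomorphic involution defining a real form of $G$.
A $\sigma$-equivariant real structure on a $G$-variety $X$ is an
anti-regular involution $\mu$ with $\mu(gx)=\sigma(g)\mu(x)$.
We write $\R X$ for its set of fixed points. A homogeneous space $G/H$ has
such a structure with a real point exactly when some conjugate of $H$ is
$\sigma$-stable.

Akhiezer and Cupit-Foutou \cite{ACF} considered the split form of $G$ and a
self-normalizing spherical subgroup $H$. They proved that $G/H$ and its
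wonderful completion have exactly one $\sigma$-equivariant real structure.
They also showed that this canonical structure has real points in every $G$-orbit,
so that $H$ has a $\sigma$-stable conjugate.
Other real forms and other fields were treated in \cite{A,CF,Bo20,MT}.
The most general result is that of Borovoi and Gagliardi \cite{BG}.
In characteristic zero, they decide when $G/H$ has an equivariant model
for any given form of $G$. If the form is \emph{quasi-split}, they obtain
a model with a rational point.

For the other forms, a model need not have any point. Flag varieties of
compact groups are the simplest examples. Thus the existence of a model
does not tell whether $H$ can be defined over the ground field.
The structure theory of Knop and Kr\"otz \cite{KK} takes rational points
as a hypothesis. For reductive $H$ the real forms can be read from the
classifications \cite{Be,KKPS}, and for an explicitly given homogeneous space
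there is a cohomological algorithm \cite{Bo21}. We know of no earlier general
criterion in terms of the invariants of $G/H$.

Our aim is to settle existence and uniqueness of real structures with real
points for all $\sigma$ and all spherical $H$.
Let $S_0$ be the set of black vertices of the Satake diagram, $w_0$ the longest
element of the Weyl group of $S_0$, and $\lambda\mapsto\lambda^*$ the
$*$-action of $\sigma$ on weights. Let $\Sigma_0$ be the set of spherical roots
supported on $S_0$, and $\D_0$ the set of colors moved by a root of $S_0$.
Each color $D$ has a dominant weight $\omega_D$ and defines a functional $\rho_D$
on the weight lattice of $G/H$. Put $\gamma_D=\omega_D-w_0\omega_D$.
A real structure induces an involution $D\mapsto D^*$ of the colors, and the
decisive condition is
\begin{equation}\tag{R}
\gamma_D\in\Q\Sigma_0\quad\text{and}\quad
\rho_E(\gamma_D)=\delta_{E,D}+\delta_{E,D^*}\qquad\text{for all }D,E\in\D_0 .
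\end{equation}
We prove that $H$ has a $\sigma$-stable conjugate if and only if the
invariants of $G/H$ are $*$-stable and (R) holds for an explicit involution
of the colors (Theorem~\ref{main}). For a quasi-split form, (R) is an empty
condition. A given real structure has real points if and only if
(R) holds and finitely many signs are positive (Theorem~\ref{signs}).
The number of such structures up to equivalence is computed in
Theorem~\ref{count}. Theorem~\ref{wonderful} treats wonderful completions.

We then turn to number fields and to a class of fields of cohomological
dimension at most $2$ which includes the $p$-adic ones. There the only further
obstructions are the Tits algebras of the weights $\omega_D$
(Theorems~\ref{arith} and~\ref{subgroups}). In particular, a spherical
subgroup can be defined over a number field as soon as this is possible over
every completion (Corollary~\ref{hasse}). No criterion of this kind is valid
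over all fields (Remark~\ref{F4}).

The use of Losev's uniqueness theorem in Section~\ref{galois} goes back to
\cite{ACF} and \cite{Bo20}. The passage to the anisotropic kernel in
Section~\ref{real} follows an idea of \cite{KK}. In Section~\ref{fields} we use
the torsor underlying Brion's description of the Cox ring \cite{Br07} and
Borovoi's method of fibering over a torus \cite{Bo96}.
The results quoted in the proofs are stated in the Appendix.

\section{Spherical subgroups and colors}\label{notation}

In this section and the next, $k$ is any field of characteristic zero,
$\Gamma={\rm Gal}(\bar k/k)$, and $G$ is a connected reductive $k$-group.
Subgroups and varieties are taken over $\bar k$ unless stated otherwise.
We fix a Borel subgroup $B$, with set of simple roots $S$ and fundamental weights
$\omega_\alpha\in\Q S$.

Let $Y=G/H$ be spherical. We denote by $\Lambda$ the lattice of weights of
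rational $B$-eigenfunctions on $Y$, and by $f_\lambda$ an eigenfunction of weight
$\lambda$, so that $f_\lambda(b^{-1}y)=\lambda(b)f_\lambda(y)$. It is unique up to a scalar.
Let $\Sigma$ be the set of spherical roots, taken primitive in $\Lambda$, and let
$\D$ be the set of colors, i.e., of $B$-stable prime divisors of $Y$.
For $D\in\D$, let $\rho_D(\lambda)$ be the order of $f_\lambda$ along $D$.
A simple root \textsl{moves} $D$ if the corresponding minimal parabolic subgroup
does not preserve $D$. Let $S(D)$ be the set of such roots. We put
$$
\omega_D=2\omega_\alpha\ \text{ if }S(D)=\{\alpha\}\text{ and }2\alpha\in\Sigma,
\qquad \omega_D=\sum_{\alpha\in S(D)}\omega_\alpha\ \text{ otherwise.}
$$

The \textsl{invariants} of $Y$ are $\Lambda$, $\Sigma$ and the pairs
$(\rho_D,S(D))$, counted with multiplicities. Two distinct colors which are moved by
the same simple root $\alpha$ and have the same functional will be called
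\textsl{twins}, or the twins of $\alpha$. In that case
$\alpha\in\Sigma$, $\rho_D=\frac12\alpha^\vee|_\Lambda$ and $S(D)=\{\alpha\}$.
A color without a twin is determined by its pair.

The group $A={\rm Aut}_G(Y)\simeq N_G(H)/H$ acts on eigenfunctions by scalars:
$f_\lambda\circ a=a(\lambda)f_\lambda$. Let $A^\sharp\subset A$ be the subgroup
fixing every color. Then
\begin{equation}\label{aut}
A=\Hom(\Lambda/\Z\Sigma^N,\bar k^\times),\qquad
A^\sharp=\Hom(\Lambda/\Z\Ssc,\bar k^\times),
\end{equation}
where $\Sigma^N$ and $\Ssc$ arise from $\Sigma$ by doubling certain elements;
see Appendix~\ref{automorphisms}.
The quotient $\bar Y=Y/A^\sharp$ equals $G/\bar H$, where $\bar H$ is the
\textsl{spherical closure} of $H$. It has the same colors as $Y$, with the same
weights $\omega_D$. One calls $H$ and $Y$ \textsl{spherically closed} if
$A^\sharp=1$, and then $\Lambda=\Z\Sigma$ and $\Ssc=\Sigma$.
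Self-normalizing subgroups and spherical closures are spherically closed.

\section{Galois action on colors}\label{galois}

For $s\in\Gamma$ choose $g_s\in G$ with $g_ss(B)g_s^{-1}=B$.
The $*$-action on the characters of $B$ is given by
$(s*\lambda)(g_ss(b)g_s^{-1})=s(\lambda(b))$. It preserves $S$ and factors
through a finite group.

By an \textsl{$s$-automorphism} of $Y$ we mean an $s$-semilinear automorphism
$\mu_s$ such that $\mu_s(gy)=s(g)\mu_s(y)$. It permutes the colors by
$D\mapsto s*D=g_s\mu_s(D)$. Transport of structure along $g_s\mu_s$ gives
\begin{equation}\label{adm}
\begin{gathered}
s*\Lambda=\Lambda,\qquad s*\Sigma=\Sigma,\\
S(s*D)=s*S(D),\qquad \rho_{s*D}(s*\lambda)=\rho_D(\lambda).
\end{gathered}
\end{equation}
We call a continuous action of $\Gamma$ on $\D$ \textsl{admissible} if
\eqref{adm} holds for all $s$. Every equivariant $k$-model of $Y$ induces such
an action. Admissible actions exist if and only if the invariants of $Y$ are
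$*$-stable: label each pair of twins by $+$ and $-$, and let $\Gamma$ preserve
the labels. All admissible actions agree on the colors without a twin.
An action admissible for $Y$ is admissible for $\bar Y$.

The following lemma is essentially contained in \cite{Bo20}.

\begin{lemma}\label{lift}
Fix an admissible action. For each $s\in\Gamma$ there is an $s$-automorphism of $Y$
inducing $D\mapsto s*D$, and it is unique up to $A^\sharp$.
If $Y$ is spherically closed, the action is induced by exactly one
equivariant $k$-model of $Y$.
\end{lemma}

\begin{proof}
The map $gH\mapsto s(g)s(H)$ shows that the invariants of $G/s(H)$ are the
$s$-transforms of those of $G/H$. Hence they are equal, and $G/s(H)\simeq G/H$ by
Losev's theorem. This gives an $s$-automorphism of $Y$. By \eqref{adm}, it induces
the prescribed permutation up to exchanges of twins, and all such exchanges are
realized in $A$. The uniqueness is clear.

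If $A^\sharp=1$, uniqueness gives $\mu_{st}=\mu_s\mu_t$. Take a finite extension
$k'$ over which $B$, $H$ and all colors are defined, and whose Galois group acts
trivially on $\D$. For $s$ in this group, uniqueness gives $\mu_s(gH)=s(g)H$.
Since $Y$ is quasi-projective, Galois descent applies.
\end{proof}

\begin{proposition}\label{closure}
An admissible action is induced by an equivariant model of $Y$ having a $k$-point
if and only if the corresponding model of $\bar Y$ has a $k$-point.
\end{proposition}

\begin{proof}
Any $s$-automorphism $\mu_s$ as in Lemma~\ref{lift} normalizes $A^\sharp$.
It therefore descends to $\bar Y$, where by uniqueness it is the Galois action of $s$.
This proves necessity.

Conversely, let $y\in Y$ lie over a $k$-point of $\bar Y$. Then
$\mu_s(y)\in A^\sharp y$, so we can choose $\mu_s$ with $\mu_s(y)=y$.
Thus $\mu_s(gy)=s(g)y$ for all $g$ and $s$. It follows that the stabilizer $G_y$ is
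defined over $k$, and $G/G_y$ is the required model.
\end{proof}

In Sections~\ref{compact}--\ref{number} we take $k=\R$. Equivariant models of $Y$
are then $\sigma$-equivariant real structures, which we simply call real structures.
Admissible actions are \textsl{admissible involutions} $D\mapsto D^*$.
Condition (R) is the same for $Y$ and for $\bar Y$.

\section{The compact real form}\label{compact}

In this section $G$ is semisimple and $K=G^\sigma$ is compact. Thus $S_0=S$,
$\Sigma_0=\Sigma$, $\D_0=\D$ and $\lambda^*=-w_0\lambda$.
For any admissible involution we have $\gamma_D=\omega_D+\omega_{D^*}$.
We begin with a classical fact.

\begin{lemma}\label{oneorbit}
For a real structure on any homogeneous $G$-variety, the set of real points is
empty or is a single $K$-orbit.
\end{lemma}

\begin{proof}
Let $y$ and $gy$ be real. Write $g=u\exp\xi$ with $u\in K$ and $\xi\in i\mathfrak k$.
Then $\exp(-2\xi)=g^{-1}\sigma(g)\in G_y$. In a faithful representation this element
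is diagonalizable with positive eigenvalues. So the algebraic group $G_y$ contains
$\exp(\R\xi)$, and $gy=uy$.
\end{proof}

\begin{proposition}\label{compactcase}
Let $\mu$ be a real structure on a spherically closed $Y$. Then
$\R Y\ne\emptyset$ if and only if the involution induced by $\mu$ satisfies {\rm(R)}.
\end{proposition}

\begin{proof}
We may assume that $G$ is simply connected. The preimage of $D$ in $G$ has an equation
$F_D(g)=\langle\xi_D,gh_D\rangle$, where $h_D\in V_D$ is an $H$-eigenvector
of weight $\chi_D$; see Appendix~\ref{invariants}.

Suppose $\R Y\neq\emptyset$. Taking a real base point, we have $\sigma(H)=H$ and
$\mu(gH)=\sigma(g)H$. A $K$-invariant positive definite Hermitian form on $V_D$
satisfies $(gv,\sigma(g)v')=(v,v')$ for all $g\in G$. With $v=v'=h_D$ we obtain
$$\chi_D(h)\,\overline{\chi_D(\sigma(h))}=1\qquad(h\in H).$$
The function $g\mapsto\overline{F_D(\sigma(g_\sigma^{-1}g))}$ is an equation of
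the preimage of $D^*$. Hence $\chi_{D^*}=\chi_D^{-1}$. So $F_DF_{D^*}$ descends to a
$B$-eigenfunction on $Y$, with weight $\gamma_D$ and divisor $D+D^*$.
Since $\Lambda=\Z\Sigma$, this gives (R).

Conversely, assume (R) and put $\lambda=\sum_D\gamma_D\in\Q\Sigma$. Then
$\rho_E(\lambda)=2$ for every color $E$. The weight $\lambda$ is dominant, so its
scalar products with the spherical roots are non-negative. These roots are linearly
independent and have pairwise non-positive scalar products. It follows that
$\lambda\in\Q_{\ge0}\Sigma$. By the criterion in Appendix~\ref{invariants}, $Y$ is affine.
So $H$ is reductive by Matsushima's theorem. After conjugating a maximal compact subgroup
of $H$ into $K$, we have $\sigma(H)=H$.

Thus $Y$ has some real structure $\mu'$ with real points. Its involution
$D\mapsto D'$ satisfies (R) by the first part of the proof. Therefore
$$\delta_{E,D}+\delta_{E,D'}=\rho_E(\gamma_D)=\delta_{E,D}+\delta_{E,D^*}$$
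for all $D$ and $E$. Hence $D'=D^*$, and $\mu=\mu'$ by Lemma~\ref{lift}.
\end{proof}

\section{Existence of real points}\label{real}

Now $G$ and $\sigma$ are arbitrary. Let $P$ be a minimal $\sigma$-stable
parabolic subgroup, $P^u$ its unipotent radical and $M$ a $\sigma$-stable Levi
subgroup. We take $B\subset P$. Then $S_0$ is the set of simple roots of $M$,
the group $K=[M,M]^\sigma$ is compact and connected, and we can choose $g_\sigma\in M$.

Let $Y^\circ$ be the open $P$-orbit in $Y$ and put $Z=Y^\circ/P^u$.
This is a spherical homogeneous $M$-variety with weight lattice $\Lambda$, spherical roots
$\Sigma_0$ and colors $\D_0$; see Appendix~\ref{localization}.
Its groups \eqref{aut} are
$$
A_M=\Hom(\Lambda/\Z\Sigma_0^N,\C^\times),\qquad
A_M^\sharp=\Hom(\Lambda/\Z\Ssc_0,\C^\times),
$$
where $\Sigma_0^N=\Sigma^N\cap\Q S_0$ and $\Ssc_0=\Ssc\cap\Q S_0$.
The action of $A$ on $Z$ is given by the inclusion $A\subset A_M$.

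A real structure $\mu$ on $Y$ induces one on $Z$, also denoted by $\mu$.
Since $g_\sigma\in M$, both give the same involution of $\D_0$.
The function $\overline{f_\lambda\circ\mu}$ is proportional to the translate of
$f_{\lambda^*}$ by $g_\sigma^{-1}$. So for $a\in A_M$ the automorphism
$\bar a=\mu a\mu$ is given by
\begin{equation}\label{conj}
\bar a(\lambda)=\overline{a(\lambda^*)}.
\end{equation}

\begin{lemma}\label{slice}
$\R Y\ne\emptyset$ if and only if $\R Z\ne\emptyset$.
\end{lemma}

\begin{proof}
As $Y$ is smooth and irreducible, a non-empty $\R Y$ is Zariski dense and
meets $Y^\circ$. Conversely, the fiber of $Y^\circ\to Z$ over a real point is a
homogeneous space of the unipotent real group $P^u$, and such a space has a real point.
\end{proof}

\begin{proposition}\label{closedcase}
Let $\mu$ be a real structure on a spherically closed $Y$. Then
$\R Y\ne\emptyset$ if and only if the involution induced by $\mu$ satisfies {\rm(R)}.
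\end{proposition}

\begin{proof}
Here $A_M^\sharp=\Hom(\Z\Sigma/\Z\Sigma_0,\C^\times)$ is a torus, and $*$ permutes
the basis $\Sigma\setminus\Sigma_0$ of its character group.
By \eqref{conj} and Hilbert's Theorem 90, $H^1(\R,A_M^\sharp)=1$.
Hence every real point of $\bar Z=Z/A_M^\sharp$ lifts to a real point of $Z$.
By Lemma~\ref{slice}, $Y$ has real points if and only if $\bar Z$ does.

The center of $M$ acts on $Z$ through $A_M^\sharp$. So $\bar Z$ is a spherically
closed homogeneous space of $[M,M]$, and Proposition~\ref{compactcase} applies to it.
Its colors are the elements of $\D_0$, and its spherical roots span $\Q\Sigma_0$.
The weight of $D$ as a color of $\bar Z$ differs from $\omega_D$ by a vector
orthogonal to $S_0$, so both weights give the same $\gamma_D$.
Thus (R) for $\bar Z$ is (R) for $Y$.
\end{proof}

Call an admissible involution \textsl{standard} if it exchanges the twins
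of $\alpha$ whenever $\alpha^*=\alpha$. Standard involutions exist if the
invariants are $*$-stable.

\begin{lemma}\label{twins}
An admissible involution satisfying {\rm(R)} exchanges the members of every pair
of twins in $\D_0$. It agrees on $\D_0$ with every standard involution.
\end{lemma}

\begin{proof}
If $D,E\in\D_0$ are the twins of $\alpha$, then
$\rho_E(\gamma_D)=\rho_D(\gamma_D)\ge1$. Hence $E=D^*$, and so $\alpha^*=\alpha$.
On the colors without a twin there is no choice.
\end{proof}

\begin{theorem}\label{main}
Let $\sigma$ define any real form of $G$ and let $H\subset G$ be any spherical subgroup.
\smallbreak\noindent
{\rm(i)}\enspace An admissible involution of the colors is induced by a real structure
on $G/H$ having real points if and only if it satisfies {\rm(R)}.
\smallbreak\noindent
{\rm(ii)}\enspace $H$ is conjugate to a $\sigma$-stable subgroup if and only if the
invariants of $G/H$ are $*$-stable and {\rm(R)} holds for one, hence for every,
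standard involution.
\end{theorem}

\begin{proof}
Assertion (i) follows from Propositions~\ref{closure} and~\ref{closedcase}.
Condition (R) involves only the restriction of the involution to $\D_0$.
So (ii) follows from (i) and Lemma~\ref{twins}.
\end{proof}

If $H$ is not spherically closed, inequivalent real structures may induce the same
involution. To recognize those with real points, put
$$
\Lambda_0=\{\lambda\in\Lambda\mid \lambda+\lambda^*\in\Z\Ssc_0\},\qquad
\Lambda_0^+=\{\lambda\in\Lambda_0\mid\rho_D(\lambda)\ge0\text{ for }D\in\D_0\}.
$$
For $\lambda\in\Lambda_0^+$, the function $f_\lambda\cdot\overline{f_\lambda\circ\mu}$
is regular on $Z$ and invariant under the center of $M$. Its average
$$
c_\mu(\lambda)=\int_K f_\lambda(uz)\,\overline{f_\lambda(\mu(uz))}\,du
$$
is $M$-invariant, hence independent of $z\in Z$. Rescaling $f_\lambda$ multiplies
this constant by a positive number.

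\begin{theorem}\label{signs}
A real structure $\mu$ on a spherical homogeneous space has real points if and only if
its involution satisfies {\rm(R)} and $c_\mu(\lambda)>0$ for all $\lambda\in\Lambda_0^+$.
Under {\rm(R)}, the numbers $c_\mu(\lambda)$ are real and non-zero, and their signs
define a character of the finite group
$\Lambda_0/\bigl((1-*)\Lambda+\Z\Ssc_0\bigr)$.
\end{theorem}

\begin{proof}
If $z\in\R Z$, then $c_\mu(\lambda)=\int_K|f_\lambda(uz)|^2du$.
Were $f_\lambda$ zero on $Kz$, it would vanish on $[M,M]z$. Being an eigenfunction of the
center of $M$, it would then vanish on $Z$. Together with Theorem~\ref{main}, this
proves necessity.

Assume (R). By Theorem~\ref{main}, $\mu=a\mu_0$, where $\mu_0$ has real points and
$a\in A^\sharp$. We regard $a$ as a character of $L=\Lambda/\Z\Ssc_0$.
Since $\mu^2=1$, we have $a(\lambda)\overline{a(\lambda^*)}=1$ by \eqref{conj}.
So $a$ is real on $\Lambda_0$ and positive on $(1-*)\Lambda$, and
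$$c_\mu(\lambda)=a(\lambda)\,c_{\mu_0}(\lambda)\qquad(\lambda\in\Lambda_0^+).$$
Any element of $\Lambda_0$ can be moved into $\Lambda_0^+$ by adding a large multiple of
$\sum_{D\in\D_0}\gamma_D$ lying in $\Z\Ssc_0$. This proves the second assertion.

If all signs are positive, then the unitary character $a/|a|$ is trivial on the kernel of
$1+*$ in $L$. Hence it equals $b_1\circ(1+*)$ for a unitary character $b_1$ of $L$.
The element $b=|a|^{1/2}b_1\in A_M^\sharp$ satisfies $b\bar b^{-1}=a$.
Thus $\mu=b\mu_0b^{-1}$ on $Z$, and Lemma~\ref{slice} completes the proof.
\end{proof}

\section{Number of real structures and wonderful varieties}\label{number}

Two real structures on $Y$ are \textsl{equivalent} if they are conjugate under $A$. Put
$$\Sigma_1=\{\gamma\in\Sigma^N\setminus\Sigma_0^N\mid\gamma^*=\gamma\}.$$

\begin{theorem}\label{count}
Suppose $H$ is conjugate to a $\sigma$-stable subgroup. The number of equivalence
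classes of real structures on $G/H$ having real points equals the number of subsets
$J\subset\Sigma_1$ such that
$$\sum_{\gamma\in J}\gamma\ \in\ (1+*)\Lambda+\Z\Sigma_0^N .$$
\end{theorem}

\begin{proof}
Fix $\mu$ with a real point $z\in Z$. The real structures on $Y$ are the maps $a\mu$ with
$a\in A$ and $a\bar a=1$. Their equivalence classes form the group $H^1(\R,A)$.

We claim that $a\mu$ has real points if and only if $a=b\bar b^{-1}$ for some $b\in A_M$.
If $a$ has this form, then $a\mu$ fixes $bz$, and Lemma~\ref{slice} applies.
Conversely, let $a\mu$ fix $z'\in Z$. The two structures coincide on $Z/A_M$, which is
homogeneous under $[M,M]$. By Lemma~\ref{oneorbit} we can translate $z'$ by an element
of $K$ so that $z'=bz$ with $b\in A_M$. Then $bz=a\mu(bz)=a\bar bz$.
As $A_M$ acts freely, $a=b\bar b^{-1}$.

The required number is therefore the order of the kernel of
$H^1(\R,A)\to H^1(\R,A_M)$. This kernel is isomorphic to the cokernel of
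$A_M(\R)\to Q(\R)$, where
$$Q=A_M/A=\Hom(\Z\Sigma^N/\Z\Sigma_0^N,\C^\times).$$
By \eqref{conj}, $Q(\R)$ is the product of $(\R^\times)^{\Sigma_1}$ and some copies of
$\C^\times$. The image of $A_M(\R)$ contains all elements $q\bar q$, which fill the
identity component. So the characters of the cokernel are those maps
$q\mapsto{\rm sgn}\,q(\gamma_J)$ which are trivial on $A_M(\R)$, where
$J\subset\Sigma_1$ and $\gamma_J=\sum_{\gamma\in J}\gamma$.

Put $\Lambda'=(1+*)\Lambda+\Z\Sigma_0^N$. Every $b\in A_M(\R)$ is positive on
$\Lambda'$, because $b(\lambda+\lambda^*)=|b(\lambda)|^2$.
If $\gamma_J\notin\Lambda'$, choose a unitary character $b$ of $\Lambda/\Lambda'$ with
$b(\gamma_J)\ne1$. Then $b(\lambda^*)=\overline{b(\lambda)}$, so $b\in A_M(\R)$ and
$b(\gamma_J)=-1$. Hence the subsets to be counted are those with $\gamma_J\in\Lambda'$.
\end{proof}

For self-normalizing $H$ we have $\Lambda=\Z\Sigma^N$, and only $J=\emptyset$ occurs.
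For the split form, $*$ is trivial on weights and $S_0=\emptyset$.
So Theorems~\ref{main} and~\ref{count} contain the existence and uniqueness of the
canonical structure of \cite{ACF} among structures with real points.

Suppose now that $Y$ has a wonderful completion $X$. Its boundary divisors $X_\gamma$ are
indexed by $\Sigma$. For $J\subset\Sigma$, let $O_J$ be the open $G$-orbit of the smooth
variety $X^J=\bigcap_{\gamma\notin J}X_\gamma$.
Assertion (ii) below was proved in \cite{ACF} for the split form. It is also close
to the results of \cite{KK} on standard embeddings. We give a direct proof.

\begin{theorem}\label{wonderful}
Every real structure $\mu$ on $Y$ extends uniquely to $X$.
\smallbreak\noindent
{\rm(i)}\enspace $\R X\ne\emptyset$ if and only if $\mu$ satisfies the conditions of
Theorem~\ref{signs}. For spherically closed $H$, these reduce to {\rm(R)}.
\smallbreak\noindent
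{\rm(ii)}\enspace In that case $\R X$ is connected, and it meets $O_J$ if and only if
$J^*=J$ and $J\supset\Sigma_0$.
\end{theorem}

\begin{proof}
As in \cite{ACF}, $\mu$ extends because the wonderful completion is unique.
Moreover, $\mu(X_\gamma)=X_{\gamma^*}$. Since $X$ is smooth, it has real points if and only if
$Y$ does. This gives (i).

Choose a real one-parameter subgroup $\nu$ of the center of $M$ which is positive on
$S\setminus S_0$. Let $F$ be the component of its fixed point set whose
Bia{\l}ynicki-Birula cell $X^+=\{x\mid\lim_{t\to0}\nu(t)x\in F\}$ is open.
Then $F$ is smooth and $\mu$-stable. The limit map $X^+\to F$ is $P^u$-invariant
and $M$-equivariant, so it sends $Y^\circ$ onto an open $M$-orbit $F^\circ$.

By the Local Structure Theorem, $X$ contains an open affine space on which a maximal torus
of $B\cap M$ acts linearly. The weights are some positive roots together with the
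spherical roots, and the $X_\gamma$ are the coordinate hyperplanes corresponding to the
latter. This space lies in $X^+$ and meets $F$ in the span of the weight vectors with
weights in $\Q S_0$. Hence $F^\circ\subset O_{\Sigma_0}$, and the connected center of $M$
acts trivially on $F$. By Lemma~\ref{oneorbit}, $\R F^\circ$ is empty or is a single $K$-orbit.
It is dense in $\R F$, so $\R F=\R F^\circ$.

Let $J^*=J$. Any connected component of $\R X^J$ is Zariski dense in $X^J$, and so contains
a point of $X^+$. Letting $t\to0$ through positive values, we see that it meets $\R F$.
For $J=\Sigma$ this shows that $\R F$ is non-empty and $\R X$ is connected.
If $O_J$ has a real point, then $J^*=J$ and $X^J$ meets $O_{\Sigma_0}$, whence
$J\supset\Sigma_0$. Conversely, if $J=J^*\supset\Sigma_0$, then the smooth real variety $X^J$
contains $\R F$, and so has real points in $O_J$.
\end{proof}

\begin{example}
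Let $G={\rm SL}_2^3$ and let $H$ be the normalizer of the diagonal subgroup.
It is self-normalizing, and $\Sigma=\{\alpha_1,\alpha_2,\alpha_3\}$.
There are three colors $D_{ij}$, of weights $\omega_i+\omega_j$, with
$\rho_{D_{ij}}(\alpha_l)=1$ for $l\in\{i,j\}$ and $-1$ otherwise.
For every $\sigma$ there is exactly one real structure.
Let $S_0=\{\alpha_1\}$. Then $\D_0=\{D_{12},D_{13}\}$ and $\gamma_D=\alpha_1$ for both
colors, so (R) says that $D_{12}^*=D_{13}$. Thus real points exist for
${\rm SU}_2\times{\rm SL}_2(\C)$ but not for ${\rm SU}_2\times{\rm SL}_2(\R)^2$.
The complex variety $Z$ is the same in both cases.
\end{example}

\begin{example}
Let $Y={\rm SL}_n/{\rm SO}_n$ with $n\ge3$. Here $\Lambda$ is twice the weight lattice and
$\Sigma^N=2S$. Take the real form ${\rm SU}(p,q)$. If $p\ne q$ then $\Sigma_1=\emptyset$,
and the real structure with real points is unique up to equivalence.
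If $p=q$ then $\Sigma_1=\{2\alpha_p\}$ and $2\alpha_p=(1+*)(2\omega_p-2\omega_{p-1})$,
so there are two classes.
\end{example}

\section{Rational points over other fields}\label{fields}

Following \cite{BCS}, we call a field of characteristic zero \textsl{good} if it has
cohomological dimension at most $2$ and, over each of its finite extensions, index equals
exponent for central simple algebras and $H^1$ is trivial for simply connected semisimple
groups. All $p$-adic fields are good. In this section $k$ is a good field or a number field.

An embedding $\bar k\to\C$ sending $k$ into $\R$ defines a real form of $G$ and an element
of $\Gamma$, which we call a \textsl{complex conjugation}. Given an admissible action, it
makes sense to ask whether this element satisfies (R). A good field has no complex
conjugations. We write $k_D$ and $k_\alpha$ for the fixed fields of the stabilizers of a color
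$D$ and of a simple root $\alpha$. The Tits class $t_{k'}(\omega)\in{\rm Br}(k')$ of a weight
$\omega$ is recalled in Appendix~\ref{tits}. Consider the condition
\begin{equation}\tag{T}
t_{k_D}(\omega_D)=0 .
\end{equation}

\begin{theorem}\label{arith}
An admissible action is induced by an equivariant model of $G/H$ having a $k$-point if and
only if every color satisfies {\rm(T)} and every complex conjugation satisfies {\rm(R)}.
\end{theorem}

The results of \cite{BCS} do not apply directly, because $H$ may be disconnected.
The next two lemmas deal with this.

\begin{lemma}\label{kernel}
Let $G$ be semisimple and simply connected, and suppose that $H$ fixes every color of $G/H^0$.
Then $H_1=\bigcap_D\ker\chi_D$ is connected and has no non-trivial characters.
\end{lemma}

\begin{proof}
The common kernel $H_2$ of all characters of $H^0$ has these two properties, and
$H_2\subset H_1$. By assumption, the divisors of the $F_D$ are exactly the
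$B\times H^0$-stable prime divisors of $G$. So every rational $B\times H^0$-eigenfunction
on $G$ is a scalar multiple of a Laurent monomial in the $F_D$.

Let $h\in H_1$. Then $h$ fixes all $B$-eigenfunctions on $G/H^0$, so $h\in H^0$ by \eqref{aut}.
Any $G$-linearized line bundle on $G/H^0$ is a quotient of two such bundles having non-zero
sections, and therefore has a rational $B$-eigensection. Thus every character of $H^0$ is the
weight of a $B\times H^0$-eigenfunction, and so is a monomial in the $\chi_D$.
Hence $h\in H_2$.
\end{proof}

\begin{lemma}\label{quadratic}
Let $\Pi$ be a $\Gamma$-stable set of simple roots having twins, with
$2t_{k_\alpha}(\omega_\alpha)=0$ for $\alpha\in\Pi$. The action of $\Gamma$ on $\Pi$ lifts to a
continuous action on these twins, such that they satisfy {\rm(T)} and every complex conjugation
fixing a root of $\Pi$ exchanges its twins.
\end{lemma}

\begin{proof}
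Take one root $\alpha$ in each orbit. There is a quadratic \'etale $k_\alpha$-algebra
$L_\alpha$ which splits $t_{k_\alpha}(\omega_\alpha)$ and has no homomorphism to $\R$.
For a good field this holds because the class has index at most $2$. For a number field,
adjoin the square root of an element which is negative at all real places and is a non-square
at the finitely many places where the class is non-zero.

Let ${\rm Gal}(\bar k/k_\alpha)$ permute the twins of $\alpha$ as it permutes the two
$k_\alpha$-homomorphisms $L_\alpha\to\bar k$, and take the induced action over the orbit of
$\alpha$. The field $k_D$ of a twin $D$ of $\alpha$ is a factor of $L_\alpha$, and
$\omega_D=\omega_\alpha$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arith}]
By Proposition~\ref{closure} we may assume that $Y$ is spherically closed.
The center of $G$ then acts trivially, so we may also assume that $G$ is semisimple and simply
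connected. Give $Y$ the model from Lemma~\ref{lift}.

The map $\varphi_D:Y\to\mathbb P(V_D)$, $gH\mapsto[gh_D]$, is the only $G$-morphism
pulling back the $B$-stable hyperplane to $D$. Hence it is defined over $k_D$, for the
equivariant model of $\mathbb P(V_D)$. A $k$-point of $Y$ gives a $k_D$-point of this
model, which implies (T). This argument is valid over any field of characteristic zero.
Condition (R) is necessary by Theorem~\ref{main}.

Now assume (T) and (R). By Proposition~\ref{closedcase}, $Y$ has points over all real
completions of $k$.

\smallskip
\textsl{Step 1.} Suppose that $H$ fixes every color of $G/H^0$.
By (T), the module $V_D$ is defined over $k_D$. Let $D$ run over representatives of the
$\Gamma$-orbits. The $\varphi_D$ give a $k$-morphism
$Y\to\prod R_{k_D/k}\mathbb P(V_D)$. Let $\hat Y\to Y$ be the pullback of
$\prod R_{k_D/k}(V_D\setminus0)$. It is a $G$-equivariant torsor under the torus
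$C=\prod R_{k_D/k}\mathbb G_m$, whose character module is $\Z^{\D}$.

Over $\bar k$ we have $\hat Y=(G\times C)/H$, where $H$ is embedded by
$h\mapsto(h,\chi(h)^{-1})$ with $\chi=(\chi_D)_{D\in\D}$.
The quotient $\hat Y/G$ is thus a torsor under $C/\chi(H)$, and the geometric fibers of
$\hat Y\to\hat Y/G$ are isomorphic to $G/H_1$.
A character $(n_D)$ of $C$ is trivial on $\chi(H)$ if and only if $\prod F_D^{n_D}$ descends
to $Y$. So $\lambda\mapsto(\rho_D(\lambda))_D$ identifies $\Lambda$ with the character group of
$C/\chi(H)$, compatibly with $\Gamma$ by \eqref{adm}.
Since $\Lambda=\Z\Sigma$ is a permutation module, the torsor $\hat Y/G$ is trivial and is
$k$-isomorphic to an open subset of an affine space.

At each real place, $\hat Y$ has points by Hilbert's Theorem 90. Their image in $\hat Y/G$ is
open, because the quotient map is smooth. By weak approximation, some $k$-point of $\hat Y/G$ lies
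in all these images; if there are no real places, take any $k$-point. The fiber over it has points
at all real places. By Lemma~\ref{kernel} and Theorem~\ref{bcs}, it has a $k$-point.
Hence so does $Y$.

\smallskip
\textsl{Step 2.} In general, let $H'$ be the spherical closure of $H^0$.
Since $N_G(H^0)/H^0$ is abelian, $H'$ normalizes $H$. It fixes all colors of $G/H$, so
$H^0\subset H'\subset H$. Thus $H'$ is spherically closed and satisfies the assumption of Step 1.

Put $Y'=G/H'$ and let $\Sigma'$ be its set of spherical roots.
The variety $Y$ is the quotient of $Y'$ by $H/H'\subset{\rm Aut}_G(Y')$. So
$\Z(\Sigma')^N\subset\Z\Sigma\subset\Z\Sigma'$, and the elements of $\Sigma$ are multiples of those
of $\Sigma'$. By Appendix~\ref{automorphisms}, $\Sigma$ is obtained from $\Sigma'$ by doubling a set
$\Pi$ of simple roots having twins in $Y'$, and $H/H'$ is the group of all exchanges of these twins.
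The twins of $\alpha\in\Pi$ lie over one color of $Y$, of weight $2\omega_\alpha$.
The other colors of $Y'$ and $Y$ correspond bijectively and have the same weights.

For $s\in\Gamma$, the group $s(H)$ is conjugate to $H$, so $s(H')$ is conjugate to $H'$.
Hence $\Sigma'$ and $\Pi$ are $\Gamma$-stable. By (T), $2t_{k_\alpha}(\omega_\alpha)=0$ for
$\alpha\in\Pi$. Lemma~\ref{quadratic} now lifts the given action to an admissible action on the colors
of $Y'$, all of which satisfy (T). The Galois action on the corresponding model of $Y'$
normalizes $H/H'$. By the uniqueness in Lemma~\ref{lift}, $Y'\to Y$ is defined over $k$.

It remains to check (R) on $Y'$ for a complex conjugation $c$.
The corresponding real structure on $Y$ has a real point. Its stabilizer is $\sigma$-stable,
and so is the spherical closure of the identity component of that stabilizer.
Thus the real structure of $Y$ lifts to \emph{some} real structure on $Y'$ with real points.
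The involution $c'$ of this lift satisfies (R). It agrees with $c$ except possibly on the twins of
roots in $\Pi$. If $\alpha\in\Pi\cap S_0$, then $c'$ exchanges the twins of $\alpha$ by
Lemma~\ref{twins}. So $c$ fixes $\alpha$, and it exchanges these twins by construction.
Hence $c$ and $c'$ agree on all colors moved by $S_0$, and $c$ satisfies (R).

By Step 1, $Y'$ has a $k$-point, and therefore so does $Y$.
\end{proof}

The choice of an action on the colors can be removed from the statement.

\begin{theorem}\label{subgroups}
Let $k$ be a good field or a number field. A spherical subgroup $H\subset G_{\bar k}$ is
conjugate to a subgroup defined over $k$ if and only if
\smallbreak\noindent
{\rm(i)}\enspace the invariants of $G/H$ are stable under the $*$-action of $\Gamma$;
\smallbreak\noindent
{\rm(ii)}\enspace every color without a twin satisfies {\rm(T)};
\smallbreak\noindent
{\rm(iii)}\enspace at every real place of $k$, the standard involutions satisfy {\rm(R)}.
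\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{arith} and Lemma~\ref{twins}.

Conversely, let $\Pi$ be the set of all simple roots having twins. For distinct
$\alpha,\beta\in\Pi$, both $\langle\alpha^\vee,\beta\rangle$ and
$\langle\beta^\vee,\alpha\rangle$ are even, because the functionals of the twins are integral
on $\Lambda$. So both are zero. Formula \eqref{luna} of the Appendix then gives
$$\alpha=2\omega_\alpha+\sum_{D\text{ without a twin}}\rho_D(\alpha)\,\omega_D .$$
The coefficients $\rho_D(\alpha)$ are constant on the orbits of ${\rm Gal}(\bar k/k_\alpha)$.
The Tits class of the sum of the weights over the orbit of $D$ is the corestriction of
$t_{k_\alpha k_D}(\omega_D)$, which vanishes by (ii). As $t_{k_\alpha}(\alpha)=0$, we obtain
$2t_{k_\alpha}(\omega_\alpha)=0$.

Lemma~\ref{quadratic} now provides an admissible action for which all colors satisfy (T) and
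all complex conjugations are standard involutions. Apply Theorem~\ref{arith}.
\end{proof}

\begin{corollary}\label{hasse}
Let $k$ be a number field and let $H\subset G_{\bar k}$ be spherical. Suppose that for every
place $v$ and every $k$-embedding $\bar k\to\bar k_v$, the group $H$ is conjugate over $\bar k_v$
to a subgroup defined over $k_v$. Then $H$ is conjugate to a subgroup defined over $k$.
\end{corollary}

\begin{proof}
The invariants are stable under all decomposition groups. The $*$-action factors through a finite
group, so Chebotarev's theorem gives (i). For a color $D$ without a twin,
$t_{k_D}(\omega_D)$ vanishes at every place of $k_D$, since (T) is necessary over every completion.
The Brauer--Hasse--Noether theorem gives (ii). Finally, (iii) follows from Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{F4}
Some restriction on $k$ is unavoidable. Let $G={\rm Aut}(\mathcal J)$ for an Albert algebra
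$\mathcal J$ over $k=\Q(x)$, and let $H={\rm Spin}_9$. Then $H$ has a conjugate defined over $k$
exactly when $\mathcal J$ has a primitive idempotent. This holds for the Hermitian $3\times3$
matrices over the definite rational octonions, with scalars extended to $k$. It fails for the
division algebra obtained by the first Tits construction from $x$ and a central division
$\Q$-algebra of degree $3$. Both groups are anisotropic of type $F_4$.
So they have the same Tits index and trivial Tits classes.
\end{remark}

\appendix

\section{Spherical varieties: invariants, automorphisms and forms}

\subsection{Invariants}\label{invariants}

For the facts without a separate reference, see \cite{Lu97}, \cite{Lu01} and
\cite[\S30]{Tim}. The invariants do not change under extension of the algebraically closed
ground field. Losev's theorem \cite[Theorem 1]{Lo} states that spherical subgroups with the same
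invariants are conjugate.

The valuation cone is $\{v\mid v(\gamma)\le0\text{ for }\gamma\in\Sigma\}$.
The spherical roots are linearly independent elements of $\Q_{\ge0}S$, with pairwise
non-positive scalar products \cite{Br90}. If some $\lambda\in\Q_{\ge0}\Sigma$ satisfies
$\rho_D(\lambda)>0$ for all colors $D$, then $G/H$ is affine \cite[Theorem 6.7]{K91}.

A simple root $\alpha$ moves at most two colors, and it moves two exactly when $\alpha\in\Sigma$.
For all $\alpha\in S$ and $\lambda\in\Lambda$,
\begin{equation}\label{luna}
\langle\alpha^\vee,\lambda\rangle=\sum_{D\in\D}\rho_D(\lambda)\,\langle\alpha^\vee,\omega_D\rangle .
\end{equation}

Let $G$ be semisimple and simply connected, and let $V_D$ be dual to the simple module with
highest weight $\omega_D$. The preimage of $D$ in $G$ is the divisor of
$F_D(g)=\langle\xi_D,gh_D\rangle$. Here $\xi_D\in V_D^*$ is a highest weight vector and
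$h_D\in V_D$ is an $H$-eigenvector, unique up to a scalar. Its weight is denoted by $\chi_D$.

\subsection{Equivariant automorphisms}\label{automorphisms}

The set $\Ssc$ is obtained from $\Sigma$ by doubling each $\gamma$ of one of the following kinds:
\smallbreak\noindent
(a)\enspace $\gamma\notin\Z S$;
\smallbreak\noindent
(b)\enspace $\gamma=\alpha_1+\dots+\alpha_n$ has support of type $B_n$, $n\ge2$, with $\alpha_n$ short,
and $\alpha_2,\dots,\alpha_n$ move no color;
\smallbreak\noindent
(c)\enspace $\gamma=2\alpha_1+\alpha_2$ has support of type $G_2$, with $\alpha_1$ short.
\smallbreak\noindent
To get $\Sigma^N$, one also doubles the simple roots having twins. With these definitions
\eqref{aut} holds. An element $a\in A$ fixes each color without a twin, and it exchanges the twins
of $\alpha$ if and only if $a(\alpha)=-1$. Thus every collection of exchanges is realized in $A$.
See \cite{K96}, \cite[Theorem 2]{Lo}, \cite[\S4]{AvC} and \cite[Appendix B]{Bo20}.

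For a closed subgroup $A'\subset A$, the weight lattice of $Y/A'$ is the annihilator of $A'$ in
$\Lambda$. Its spherical roots are positive multiples of those of $Y$. Its colors are the
$A'$-orbits in $\D$, with the same sets $S(D)$ and the restricted functionals $\rho_D$.
In particular, $\bar Y$ has spherical roots $\Ssc$ and weight lattice $\Z\Ssc$.

\subsection{Localization}\label{localization}

Let $P\supset B$ be parabolic, with Levi subgroup $M$ having simple roots $S_0$, and let
$Y^\circ$ be the open $P$-orbit in $Y$. Then $Z=Y^\circ/P^u$ is a spherical homogeneous
$M$-variety with weight lattice $\Lambda$ and spherical roots $\Sigma\cap\Q S_0$.
Pullback identifies its colors with the colors of $Y$ moved by $S_0$. It preserves $\rho_D$,
and the roots moving $D$ in $Z$ are those of $S(D)\cap S_0$.
This is the homogeneous version of Luna's localization \cite{Lu97}; see \cite[\S3]{Lo},
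\cite[\S3]{Ga} and \cite[\S4]{K14}. The doubling rules of Appendix~\ref{automorphisms} give the same
result for a root of $\Sigma\cap\Q S_0$ in $Y$ and in $Z$.

\subsection{Tits classes and rational points}\label{tits}

Let $\tilde G$ be the simply connected cover of $[G,G]$. Let $k'/k$ be a finite extension whose
absolute Galois group fixes a weight $\omega$ under the $*$-action. The restriction of $\omega$ to
the center sends the Tits class of $\tilde G$ to an element $t_{k'}(\omega)\in{\rm Br}(k')$.
This element is additive in $\omega$, vanishes on roots and commutes with restriction.
Its corestriction to an intermediate field $k''$ is $t_{k''}\bigl(\sum_s s*\omega\bigr)$, where $s$
runs over ${\rm Gal}(\bar k/k'')/{\rm Gal}(\bar k/k')$.

For dominant $\omega$, let $V$ be dual to the simple module with highest weight $\omega$.
Then $\mathbb P(V)$ has a unique equivariant $k'$-model, which is a Severi--Brauer variety.
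It has a $k'$-point if and only if $t_{k'}(\omega)=0$, and in that case $V$ is defined over $k'$.
See \cite{Tits} and \cite[\S\S27, 31]{KMRT}.

\begin{theorem}[\cite{BCS}]\label{bcs}
Let $k$ be a good field or a number field. Let $F$ be a homogeneous space of a simply connected
semisimple $k$-group, whose geometric stabilizer is connected and has no non-trivial characters.
If $F$ has points over all real completions of $k$, then $F(k)\ne\emptyset$.
\end{theorem}

Indeed, $F_{\bar k}$ has only constant units and has trivial Picard group. So its elementary
obstruction vanishes \cite[Lemma 2.2(vii)]{BCS}. One then applies the theorems of \cite[\S3]{BCS}
listed as (iv) and (v) in the introduction of that paper.

\begin{thebibliography}{KKPS}

\bibitem[A]{A} D. Akhiezer, \textit{Satake diagrams and real structures on spherical varieties},
Internat. J. Math. 26 (2015).

\bibitem[ACF]{ACF} D. Akhiezer, S. Cupit-Foutou, \textit{On the canonical real structure on
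wonderful varieties}, J. reine angew. Math. 693 (2014).

\bibitem[AvC]{AvC} R. Avdeev, S. Cupit-Foutou, \textit{New and old results on spherical varieties
via moduli theory}, Adv. Math. 328 (2018).

\bibitem[Be]{Be} M. Berger, \textit{Les espaces sym\'etriques noncompacts},
Ann. Sci. \'Ecole Norm. Sup. 74 (1957).

\bibitem[Bo96]{Bo96} M. Borovoi, \textit{The Brauer--Manin obstructions for homogeneous spaces with
connected or abelian stabilizer}, J. reine angew. Math. 473 (1996).

\bibitem[Bo20]{Bo20} M. Borovoi, \textit{Equivariant models of spherical varieties}, with an appendix
by G. Gagliardi, Transform. Groups 25 (2020); arXiv:1710.02471.

\bibitem[Bo21]{Bo21} M. Borovoi, \textit{Real points in a homogeneous space of a real algebraic group},
preprint (2021).

\bibitem[BCS]{BCS} M. Borovoi, J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov, \textit{The elementary
obstruction and homogeneous spaces}, Duke Math. J. 141 (2008); arXiv:math/0611700.

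\bibitem[BG]{BG} M. Borovoi, G. Gagliardi, \textit{Existence of equivariant models of spherical
varieties and other $G$-varieties}, Int. Math. Res. Not. (2022); arXiv:1810.08960.

\bibitem[Br90]{Br90} M. Brion, \textit{Vers une g\'en\'eralisation des espaces sym\'etriques},
J. Algebra 134 (1990).

\bibitem[Br07]{Br07} M. Brion, \textit{The total coordinate ring of a wonderful variety},
J. Algebra 313 (2007).

\bibitem[CF]{CF} S. Cupit-Foutou, \textit{Anti-holomorphic involutions and spherical subgroups of
reductive groups}, Transform. Groups 20 (2015).

\bibitem[Ga]{Ga} G. Gagliardi, \textit{A combinatorial smoothness criterion for spherical varieties},
Manuscripta Math. 146 (2015).

\bibitem[K91]{K91} F. Knop, \textit{The Luna--Vust theory of spherical embeddings}, Proceedings of the
Hyderabad Conference on Algebraic Groups, Manoj Prakashan, Madras, 1991.

\bibitem[K96]{K96} F. Knop, \textit{Automorphisms, root systems, and compactifications of homogeneous
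varieties}, J. Amer. Math. Soc. 9 (1996).

\bibitem[K14]{K14} F. Knop, \textit{Localization of spherical varieties}, Algebra Number Theory 8 (2014).

\bibitem[KK]{KK} F. Knop, B. Kr\"otz, \textit{Reductive group actions}, arXiv:1604.01005.

\bibitem[KKPS]{KKPS} F. Knop, B. Kr\"otz, T. Pecher, H. Schlichtkrull, \textit{Classification of reductive
real spherical pairs I, II}, Transform. Groups 24 (2019).

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \textit{The book of involutions},
Amer. Math. Soc., 1998.

\bibitem[Lo]{Lo} I. Losev, \textit{Uniqueness property for spherical homogeneous spaces},
Duke Math. J. 147 (2009).

\bibitem[Lu97]{Lu97} D. Luna, \textit{Grosses cellules pour les vari\'et\'es sph\'eriques}, in: Algebraic
groups and Lie groups, Cambridge Univ. Press, 1997.

\bibitem[Lu01]{Lu01} D. Luna, \textit{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. IH\'ES 94 (2001).

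\bibitem[MT]{MT} L. Moser-Jauslin, R. Terpereau, \textit{Real structures on horospherical varieties},
with an appendix by M. Borovoi, Michigan Math. J. 71 (2022).

\bibitem[Tim]{Tim} D. Timashev, \textit{Homogeneous spaces and equivariant embeddings}, Springer, 2011.

\bibitem[Tits]{Tits} J. Tits, \textit{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif
sur un corps quelconque}, J. reine angew. Math. 247 (1971).

\end{thebibliography}

\end{document}
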